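\documentclass[12pt,onecolumn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotle}{\mathrel{\dot{\leq}}}

\begin{document}
\title{On the Optimal Diversity-Multiplexing Tradeoff of Half-Duplex Cooperative Broadcast and Multicast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal diversity-multiplexing tradeoff of the cooperative broadcast channel of Azarian, El Gamal and Schniter, in which $N$ half-duplex single-antenna destinations help one another to receive a common message. It is $N(1-r)$ for $r\le 1-1/N$, and $(1-r)/(1-(N-1)(1-r))$ for larger $r$. Their dynamic decode and forward protocol was known to be optimal for $r\le 1/N$. Beyond that range it turns out to be optimal when $N=2$ and strictly suboptimal when $N\ge3$. The result is a case of a closed formula for the optimal tradeoff of a fully connected half-duplex network in which any nodes may have messages, at any rates, and any set of nodes must decode them all. The upper bound allows global channel knowledge. The protocol that attains it uses receiver channel knowledge only, and comes arbitrarily close to the optimum with a code length independent of the signal to noise ratio. For the broadcast channel we also find the whole region of diversity gains that the destinations can have simultaneously, and the best tradeoff possible with a fixed listen-transmit schedule.
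\end{abstract}

\section{Introduction}

Single-antenna nodes can obtain spatial diversity over slowly fading links by relaying for one another \cite{LTW}. If a node cannot transmit and receive at once, this help may cost rate, and the diversity-multiplexing tradeoff \cite{ZT} measures the cost. Azarian, El Gamal and Schniter \cite{AES} studied it for the relay, cooperative broadcast (CB) and cooperative multiple-access (CMA) channels with $N$ partners. They settled the symmetric CMA channel. For the other two they introduced the dynamic decode and forward (DDF) protocol and showed that its tradeoff is
\begin{align}
d_{\rm DDF}(r)=\begin{cases}
N(1-r), & 0\le r\le 1/N,\\
1+\frac{(N-1)(1-2r)}{1-r}, & 1/N\le r\le 1/2,\\
\frac{1-r}{r}, & 1/2\le r\le 1.
\end{cases}\label{eq:ddf}
\end{align}
They asked whether the gap to the genie-aided bound $N(1-r)$ is caused by the protocol or by the half-duplex constraint.

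With a single destination, the protocol is the cause. The genie-aided bound is attained with one relay \cite{YE,PAT} and with several mutually isolated relays \cite{YB,PAT}. Further topologies and multiple antennas are treated in \cite{SBK,KV}. The CB channel is different, because every helper must also decode, and the time it spends transmitting is lost to its own reception. For this channel Ning, Ling and Leung \cite{NLL} gave the lower bound
\begin{align}
\big(N-3-(N+1)r\big)^++\big(1-\tfrac{N+1}{N}r\big)^+ ,\label{eq:nll}
\end{align}
using slotted amplify and forward and treating consecutive relays as isolated. It improves on \eqref{eq:ddf} when $N$ is large. To our knowledge, no upper bound below $N(1-r)$ was available, and the optimum was unknown for every $N\ge 2$ and $1/N<r<1$.

Our results are as follows.
\begin{enumerate}
\item The optimal tradeoff of the CB channel with a common message is
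\begin{align}
d^*(r)=\begin{cases}
N(1-r), & 0<r\le 1-1/N,\\[2pt]
\dfrac{1-r}{1-(N-1)(1-r)}, & 1-1/N\le r<1
\end{cases}\label{eq:cb}
\end{align}
(Theorem~\ref{th:cb}). So the half-duplex constraint costs nothing up to $r=1-1/N$, and costs something at every higher rate.

\item We derive \eqref{eq:cb} from the optimal tradeoff for arbitrary multicast traffic, with any number of sources, any rates and any set of destinations (Theorem~\ref{th:main}). The same formula covers the relay channel, the asymmetric CMA channel, and two-way and multi-way exchanges.

\item We characterize the diversity gains $(d_1,\dots,d_N)$ that the CB destinations can have simultaneously (Theorem~\ref{th:qos}). Unequal quality of service is one of the extensions proposed in \cite{AES}.

\item If the listen-transmit schedule is fixed in advance, the optimal CB tradeoff drops to $\max\{1-r,\,N-(N+1)r\}$ (Theorem~\ref{th:static}).
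\end{enumerate}

Several of our tools are borrowed. The relaying operation is quantize-map-and-forward (QMF), due to Avestimehr, Diggavi and Tse \cite{ADT}. Its multi-source counterpart is noisy network coding \cite{LKEC}, and Theorem~\ref{th:code} is a finite-length variant of these results. Schedules that adapt to the channel were combined with quantizing relays in \cite{GGP,NPTN,KOD}. In particular, Kolte, \"Ozg\"ur and Diggavi \cite{KOD} showed that dynamic QMF is needed in a network of two parallel relays. Letting the helpers transmit one after another follows \cite{YB,NLL}, bounding a cut by an average over its links follows \cite{PAT}, and our upper bound starts from the half-duplex cut-set bound \cite{KSA}. What is new is the resulting limit for helpers that must decode, and a family of schedules that meets this limit on all cuts at once, although each node sees only its own incoming links.

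We write $(x)^+=\max\{x,0\}$. For a vector of numbers $(x_i)$ and an index set $S$, we write $x_S=\sum_{i\in S}x_i$. Logarithms are to base $2$. The symbols $\doteq$ and $\dotle$ compare exponents of the signal to noise ratio $\rho$ as $\rho\to\infty$.

Section~\ref{back} gives the model. Section~\ref{multi} treats general multicast traffic, Section~\ref{broad} the CB channel, and Section~\ref{other} some further special cases. Section~\ref{conc} lists what remains open. The longer proofs are in the Appendix.

\section{Background}\label{back}

We make the following assumptions.
\begin{enumerate}
\item The nodes form the set $V=\{0,1,\dots,N\}$, with $N\ge2$. The gain from node $i$ to node $j$ is $h_{ji}$. The $N(N+1)$ gains, denoted together by $H$, are independent $\mathcal{CN}(0,1)$ variables and are constant over a codeword of $l$ symbols.

\item In each symbol interval a node either transmits or listens. A transmitting node observes nothing. A listening node $j$ has input $x_{j,t}=0$ and observes
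\[
y_{j,t}=\sum_{i\ne j}h_{ji}x_{i,t}+z_{j,t},
\]
where the noises are independent $\mathcal{CN}(0,1)$ variables. For every $H$, each node spends expected energy at most $l\rho$.

\item Node $i$ has a uniformly distributed message of rate $(r_i+o(1))\log\rho$, and has no message if $r_i=0$. The messages are independent. Every node of a nonempty set $\D$ of \emph{destinations} must decode the messages of all other nodes. We put
\[
r=r_V,\qquad \eps=1-r,
\]
and assume $\eps>0$. Each destination has something to decode, so $r_j<r$ for $j\in\D$. Each message is wanted by another node, so $r_j=0$ if $\D=\{j\}$.

\item In our protocols, node $j$ is given only its incoming gains $(h_{ji})_{i\neq j}$. In our upper bounds, every node may know $H$, and may choose its mode and its input as any function of $H$, its message and its past observations.
\end{enumerate}

We also need some definitions and two simple estimates.
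\begin{enumerate}
\item If $P_j(\rho)$ is the error probability of destination $j$, its diversity gain is $d_j=\liminf_{\rho\to\infty}-\log P_j(\rho)/\log\rho$. The overall diversity gain is $\min_{j\in\D}d_j$.

\item The fading exponent of the link $i\to j$, and the total fading seen by node $j$, are
\[
u_{ji}=\min\Big\{1,\Big(-\frac{\log|h_{ji}|^2}{\log\rho}\Big)^+\Big\},\qquad c_j=\sum_{i\ne j}u_{ji}.
\]
Since $\Pr(\rho^{u_{ji}}>x)\le1/x$, we have $\mathrm{E}\,\rho^{u_{ji}}\le1+\ln\rho$. Independence and Markov's inequality give
\begin{align}
\Pr(c_V>d)\dotle\rho^{-d}.\label{eq:tail}
\end{align}

\item A \emph{schedule} of length $T$ specifies, as a function of the exponents, the subset of $[0,T]$ on which each node transmits. Each subset is a union of a bounded number of intervals, and the node listens elsewhere. The schedule is \emph{local} if the subset of node $j$ depends only on $(u_{ji})_{i\ne j}$. The link $i\to k$ is \emph{active} when $i$ transmits and $k$ listens.

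\item A \emph{cut} is a partition $V=\Omega\cup S$ in which $S$ contains a destination. Its value under a schedule is
\[
\Val(\Omega)=\int_0^T\max\{1-u_{ki}:\ i\in\Omega,\ k\in S,\ i\to k\text{ is active at time }t\}\,dt,
\]
where an empty maximum is $0$. Suppose that disjoint time sets, of total length $W$, are assigned to links from $\Omega$ into a subset $S'\subseteq S$. Suppose that each link is active on the time assigned to it, and that the length of this time, its \emph{load}, is at most $w$. Then
\begin{align}
\Val(\Omega)\ge W-w\,c_{S'}.\label{eq:load}
\end{align}
\end{enumerate}

\section{The Half-Duplex Cooperative Multicast Channel}\label{multi}

For the rate vector $\mathbf r=(r_i)$, define
\begin{align}
\lambda=\max_{j\in\D}\ \max_{\substack{A\subseteq\D\setminus\{j\}\\ |A|<N}}\frac{1-r_j-\sum_{i\in A}(r_i+\eps)}{N-|A|},
\qquad d^*(\mathbf r,\D)=\frac{\eps}{\lambda}.\label{eq:lambda}
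\end{align}
Taking $A=\emptyset$ shows that $N\lambda>\eps$. Hence $0<d^*<N$, and $d^*$ is continuous in $\mathbf r$. We will show that $d^*$ is the optimal diversity gain.

\subsection{An Upper Bound}

Formula \eqref{eq:lambda} describes the following outage. A destination $i$ must listen for a fraction $r-r_i$ of the time, so it can transmit for at most $r_i+\eps$. Destination $j$ must transmit its own message, so it can listen for at most $1-r_j$. Now let all links into $j$ fade, except those from $A$. The numerator in \eqref{eq:lambda} is the listening time of $j$ that the nodes of $A$ cannot cover. The denominator is the number of faded links.

\begin{theorem}\label{th:upper}
No protocol has overall diversity gain greater than $d^*(\mathbf r,\D)$, even if all nodes know $H$.
\end{theorem}
\begin{proof}
See Section~\ref{pf:upper}.
\end{proof}

\subsection{Quantize-Map-and-Forward Protocols}

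Fix a schedule of length $1$. A codeword consists of $n$ frames of $n$ symbols. In symbol $t$ of each frame, a node takes the mode that the schedule prescribes at time $t/n$. A listening node stores $Q(y)$, the Gaussian integer nearest to its observation $y$. A transmitting node stores a blank. The \emph{record} of a node consists of its message and everything it has stored in the completed frames.

For each node, frame and possible record, we draw an independent vector of $n$ symbols, which are independent and uniform on the disc $|x|\le\sqrt\rho$. In each frame a node looks up the vector for its current record and sends those entries that fall in its transmit intervals. The decoder is given in the proof. It needs to know neither $H$ nor the modes of the other nodes.

\begin{theorem}\label{th:code}
Fix a schedule of length $1$ and $\eta\in(0,1)$. Let $G_j$ be the set of $H$ for which $\Val(\Omega)\ge r_\Omega$ for all $\Omega\not\ni j$. For every sufficiently large $n$, independent of $\rho$, there are codes of the above form with multiplexing gains $(1-\eta)r_i$ such that
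\[
\Pr(j\text{ decodes wrongly},\ H\in G_j)\dotle\rho^{-N}\qquad\text{for all }j\in\D.
\]
\end{theorem}
\begin{proof}
See Section~\ref{pf:code}.
\end{proof}

\subsection{Dynamic Schedules}\label{sched}

By \eqref{eq:tail} and Theorem~\ref{th:code}, it suffices to find a local schedule under which every cut carries its rate whenever $c_V\le d^*$. Write $d=d^*(\mathbf r,\D)$ and stretch time by $1/\lambda$. The rates become $\alpha_i=r_i/\lambda$, and the length becomes $\alpha_V+d$.

Accordingly, we call a nonnegative vector $\alpha$ \emph{feasible} if some local schedule of length $\alpha_V+d$ satisfies $\Val(\Omega)\ge\alpha_\Omega$ on every cut whenever $c_V\le d$. The behavior of a node with $c_i>d$ is irrelevant, and we let it act as if its exponents were zero. Put
\[
\gamma=\min\{1,d\},\qquad \gamma_i=\gamma\quad(i\in\D),\qquad \gamma_i=1\quad(i\notin\D).
\]

Our first schedule serves a main source $s$, where $\D\ne\{s\}$, while the other nodes have small rates:
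\begin{align}
0\le\alpha_i\le1-\gamma_i\quad(i\ne s),\qquad \alpha_s=L-d,\qquad L=1-\gamma+\sum_{i\ne s}\gamma_i.\label{eq:typeA}
\end{align}
Time is divided into an interval $J_s$ of length $1-\gamma$ and, for each $i\ne s$, intervals $F_i$ and $J_i$ of lengths $\alpha_i$ and $\gamma_i$.
\begin{enumerate}
\item Node $i\ne s$ transmits throughout $F_i$ and during the first $t_i$ time units of $J_i$, where
\[
t_i=\min\{1,\,d-c_i\}\quad(i\in\D),\qquad t_i=1\quad(i\notin\D).
\]
\item Node $s$ transmits throughout all the intervals $J_i$, $i\in V$, with one exception. For each $i\ne s$ with $\alpha_i>0$, it listens during the first $u_{si}$ time units of $J_i$.
\end{enumerate}
Thus a destination helps before it has decoded, and helps less when its own links are weak.

A second schedule, given in the Appendix, serves destinations that exchange messages at equal rates. We show there that concatenations of these two kinds of schedule serve every rate vector.

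\begin{theorem}\label{th:main}
The optimal overall diversity gain is $d^*(\mathbf r,\D)$. It is achieved by QMF with a local schedule. Moreover, every smaller diversity gain is achieved with a code length that does not depend on $\rho$.
\end{theorem}
\begin{proof}
See Section~\ref{pf:main}.
\end{proof}

\section{The Half-Duplex Cooperative Broadcast Channel}\label{broad}

Now let node $0$ be the only source, with multiplexing gain $r\in(0,1)$. For $1\le k\le N$, define
\begin{align}
\Delta_k(r)=\begin{cases}
N(1-r), & r\le1-1/N,\\[2pt]
\dfrac{(N-k+1)(1-r)}{1-(k-1)(1-r)}, & r\ge1-1/N.
\end{cases}\label{eq:delta}
\end{align}
Note that $N(1-r)=\Delta_1\ge\Delta_2\ge\dots\ge\Delta_N$.

\begin{theorem}\label{th:cb}
If $k$ of the nodes $1,\dots,N$ must decode and the others only relay, the optimal tradeoff is $\Delta_k(r)$. In particular, the optimal tradeoff of the CB channel is \eqref{eq:cb}. It is achieved with a source that never listens and has no channel knowledge.
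\end{theorem}
\begin{proof}
In \eqref{eq:lambda} we maximize $(1-m\eps)/(N-m)$ over $0\le m\le k-1$. The maximum is at $m=0$ if $N\eps\ge1$, and at $m=k-1$ otherwise. Theorem~\ref{th:main} now gives \eqref{eq:delta}. In both cases $1/\lambda=N-k+1+(k-1)\gamma$. So $\alpha=\mathbf r/\lambda$ has the form \eqref{eq:typeA} with $s=0$ and $\alpha_i=0$ for $i\ne0$, and the source transmits all the time.
\end{proof}

We add three comments.
\begin{enumerate}
\item For $k=N$, the schedule is simple. Each destination owns a slot occupying a fraction $\min\{1-r,1/N\}$ of the frame. Destination $j$ transmits in its slot for a fraction $\min\{\lambda,\,1-r-\lambda c_j\}$ of the frame, where $\lambda=\max\{1/N,\,1-(N-1)(1-r)\}$. Unlike DDF, the protocol needs no beacons.

\item For $N=2$, \eqref{eq:cb} equals \eqref{eq:ddf}, so DDF is optimal at all rates. For $N\ge3$, \eqref{eq:cb} strictly exceeds \eqref{eq:ddf} whenever $1/N<r<1$. It strictly exceeds \eqref{eq:nll} for all $N$ and $r$. For example, at $N=5$ and $r=0.8$ the optimum is $1$, whereas \eqref{eq:ddf} gives $0.25$ and \eqref{eq:nll} gives $0.04$.

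\item The model of \cite{AES} also allows individual messages. Let $r$ be the total multiplexing gain. Sending everything as a common message achieves $\Delta_N(r)$, and the cut around the source gives the upper bound $N(1-r)$. So the optimum is $N(1-r)$ for every division of a total $r\le1-1/N$. If there is no common part, time sharing with $k=1$ achieves $N(1-r)$ for all $r$.
\end{enumerate}

Next, we let the destinations ask for different diversity gains. Number them in order of priority. When $r>1-1/N$, each destination first announces a rounded value of $c_j$ to the other destinations, in a beacon of one symbol. From the beacons they find the largest $k$ for which the first $k$ destinations are sure to be served. They then run the schedule for $\D=\{1,\dots,k\}$. The source still receives no feedback.

\begin{theorem}\label{th:qos}
Let $d_1\ge\dots\ge d_N\ge0$. There is a CB protocol giving each destination $k$ diversity gain at least $d_k$ if and only if $d_k\le\Delta_k(r)$ for all $k$.
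\end{theorem}
\begin{proof}
See Section~\ref{pf:qos}.
\end{proof}

In particular, one destination can have the genie-aided gain $N(1-r)$ at any rate, while all the others keep at least \eqref{eq:cb}.

Finally, call a protocol \emph{static} if the mode of every node in every symbol interval is fixed in advance. Static protocols are optimal for the relay channel \cite{PAT}. On the CB channel they are suboptimal at every $r\in(0,1)$, and for $r\ge1-1/N$ they do no better than direct transmission.

\begin{theorem}\label{th:static}
The optimal tradeoff of static protocols on the CB channel is $\max\{1-r,\ N-(N+1)r\}$.
\end{theorem}
\begin{proof}
See Section~\ref{pf:static}.
\end{proof}

\section{The Half-Duplex Multiple-Access and Multi-Way Channels}\label{other}

In each of the following cases the maximum in \eqref{eq:lambda} is attained at $A=\emptyset$.
\begin{enumerate}
\item With one destination, $d^*=N(1-r)$, however the total rate is divided among the other $N$ nodes. This includes the relay channel with interfering relays, and it extends the CMA theorem of \cite{AES} to unequal rates.

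\item If nodes $0$ and $1$ exchange messages with the help of $N-1$ relays, then
\[
d^*=\frac{N(1-r_0-r_1)}{1-\min\{r_0,r_1\}}.
\]
For earlier work on the two-way channel with one relay, see \cite{GGP,VH}.

\item If $K\ge2$ nodes exchange messages of multiplexing gain $\mu$ each, and the remaining nodes only relay, then $d^*=N(1-K\mu)/(1-\mu)$.
\end{enumerate}
The last two values exceed $N(1-r)$. They therefore cannot be obtained by giving each source a fixed share of the time.

\section{Conclusions}\label{conc}

We have found the optimal tradeoff of the fully connected, single-antenna, half-duplex Rayleigh network for all multicast traffic. Knowledge of the incoming links is as good as knowledge of the whole network. On the CB channel, the gap between DDF and the genie-aided bound is entirely due to the protocol for $r\le1-1/N$. At higher rates, some of it is unavoidable, and all of it is when $N=2$.

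We have not determined the optimum for a down-link that carries both common and individual messages at a total multiplexing gain above $1-1/N$. There we know only that it lies between $\Delta_N(r)$ and $N(1-r)$. Our achievability proof uses the independence of $h_{ij}$ and $h_{ji}$, so it does not cover reciprocal links. Nodes with several antennas are also not covered.

\section{Appendix}

\subsection{Proof of Theorem~\ref{th:upper}}\label{pf:upper}

We first derive the form of the cut-set bound that we need. Fix $\eta>0$ and a realization $H$ with all $|h_{ki}|\le1$, so that $|h_{ki}|^2\le\rho^{-u_{ki}}$. Suppose that, given $H$, all destinations decode correctly with probability at least $1-\eta$. Let $\sigma_t$ be the vector of modes at time $t$, and let $p(\sigma)=\frac1l\sum_t\Pr(\sigma_t=\sigma)$.

Consider a cut in which $\Omega$ or $S$ is a single node. Write $M(\Omega)$ and $M(S)$ for the messages on the two sides, $R_\Omega$ for the rate of $M(\Omega)$, and $Y_t$ for the observations of $S$ at time $t$. The entropy of $\sigma_t$ is at most $N+1$, so Fano's inequality gives
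\[
(1-\eta)lR_\Omega-1\le\sum_{t=1}^l\Big[N+1+I\big(M(\Omega);Y_t\mid\sigma_t,M(S),Y^{t-1}\big)\Big].
\]
The inputs of $S$ are determined by the conditioning. Let $u(\sigma)$ be the least exponent of an active link from $\Omega$ to $S$, or $1$ if there is none. Let $E_{t,\sigma}$ be the expected total input energy at time $t$, given $\sigma_t=\sigma$. The channel across the cut has rank at most one and at most $N$ entries. So, given $\sigma_t=\sigma$, the mutual information is at most
\[
\log\big(1+N\rho^{-u(\sigma)}E_{t,\sigma}\big)\le(1-u(\sigma))\log\rho+\log(1+NE_{t,\sigma}/\rho).
\]
By concavity, the last term averages over $t$ and $\sigma$ to at most $\log(1+N(N+1))$. Hence, for all large $\rho$, uniformly in $H$ and $l$,
\begin{align}
r_\Omega\le\sum_\sigma p(\sigma)\big(1-u(\sigma)\big)+2\eta.\label{eq:cutset}
\end{align}

Choose a maximizing pair $(j,A)$ in \eqref{eq:lambda} with $|A|$ as small as possible, and let $B=(N-|A|)\lambda$ be its numerator. We claim that $\eps<B$. If $A=\emptyset$, this holds because $r_j<r$. If $i\in A$, removing $i$ strictly lowers the ratio, so $r_i+\eps<\lambda\le B$.

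Fix $v$ with $\eps/B<v<1$. Let $O$ be the event that all gains have modulus at most $1$ and that $|h_{ji}|^2\le\rho^{-v}$ for all $i\notin A\cup\{j\}$. Then $\Pr(O)\doteq\rho^{-(N-|A|)v}$.

Suppose that some $H\in O$ has conditional error probability at most $\eta$. Let $\tau_i$ be the expected fraction of time during which node $i$ transmits, given $H$. Apply \eqref{eq:cutset} with $S=\{i\}$ for $i\in A$, then with $\Omega=\{j\}$, and then with $S=\{j\}$:
\begin{align*}
\tau_i&\le r_i+\eps+2\eta\qquad(i\in A),\\
\tau_j&\ge r_j-2\eta,\\
r-r_j&\le(1-\tau_j)(1-v)+v\tau_A+2\eta.
\end{align*}
(If $j$ is the only destination, the second line holds because $r_j=0$.) Together these give $vB\le\eps+(2N+4)\eta$, which is false for small $\eta$.

For such an $\eta$, some destination therefore errs with probability at least $\eta\Pr(O)/|\D|$. The overall diversity gain is at most $(N-|A|)v$. Letting $v$ decrease to $\eps/B$ gives $\eps/\lambda$. \qed

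\subsection{Proof of Theorem~\ref{th:code}}\label{pf:code}

The integrand defining $\Val(\Omega)$ takes values in $[0,1]$ and has a bounded number of jumps. Its sum over the times $t/n$, $1\le t\le n$, is therefore at least $n\Val(\Omega)-\kappa$, for a constant $\kappa$ independent of $n$, $H$ and $\rho$.

A \emph{hypothesis} consists of:
\begin{enumerate}
\item a tuple $m'$ of messages;
\item a mode for each node in each of the $n$ positions of a frame;
\item gains $\hat h_{ki}$ of modulus at most $2\log\rho$, such that each $\sqrt\rho\,\hat h_{ki}$ is a Gaussian integer;
\item Gaussian integers $e_{k,t}$ of modulus at most $2\log\rho$, for $k\in V$ and $t\le n^2$.
\end{enumerate}
For fixed $n$ and $m'$, the number of hypotheses is $\doteq\rho^{N(N+1)}$. A hypothesis defines a simulated run of the protocol, in which a listening node $k$ stores $Q(\sum_i\hat h_{ki}x_{i,t})+e_{k,t}$. Destination $j$ looks for a hypothesis whose run reproduces its own final record, and outputs the corresponding $m'$.

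All gains and noise samples have modulus at most $\log\rho$, except with a probability that decays faster than any power of $\rho$. When they do, rounding the gains changes each received symbol by at most $N$. For large $\rho$, the true run is then the run of a hypothesis with the correct messages. It remains to bound the probability that a hypothesis with wrong messages reproduces the record of $j$.

Fix $H\in G_j$, the noise, the true messages $m$, and a hypothesis for which $I=\{i:m'_i\ne m_i\}$ is nonempty. Only the code is now random. Let $\Omega_b$ be the set of nodes whose records differ between the two runs at the start of frame $b$. Records only grow, so confusion at $j$ requires
\[
I=\Omega_1\subseteq\Omega_2\subseteq\dots\subseteq\Omega_{n+1}\not\ni j.
\]
The number of such chains does not depend on $\rho$. Each of them has $\Omega_{b+1}=\Omega_b$ for at least $n-N$ values of $b$.

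Consider such a frame $b$, with $\Omega_b=\Omega$. Condition on the code for the earlier frames, and on the vectors used in frame $b$ by the simulated run. The nodes outside $\Omega$ look up the same vectors in both runs. The nodes in $\Omega$ have different records in the two runs, so their symbols in the true run are still independent and uniform.

At each position $t$, choose a link $i\to k$ leaving $\Omega$ that is active in the true run and has the least exponent. If there is no such link, or if $u_{ki}=1$, ignore the position. Otherwise, given the other symbols, $y_{k,t}$ is uniform on a disc of area $\pi\rho|h_{ki}|^2\ge\rho^{1-u_{ki}}$. The two runs agree at $(k,t)$ only if $y_{k,t}$ lies in one prescribed unit square. This has probability at most $\rho^{-(1-u_{ki})}$.

Different positions involve independent symbols. So the conditional probability that $\Omega_{b+1}=\Omega$ is at most
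\[
\rho^{-(n\Val(\Omega)-\kappa)}\le\rho^{-(nr_I-\kappa)}.
\]
There are $\dotle\rho^{n^2(1-\eta)r_I}$ tuples $m'$ with a given $I$. Multiplying over the frames and summing over chains and hypotheses bounds their total contribution by a power of $\rho$ with exponent
\[
N(N+1)+n^2(1-\eta)r_I-(n-N)(nr_I-\kappa)=-\eta r_In^2+O(n).
\]
Since $r_I$ is at least the smallest positive $r_i$, this is below $-N$ for large $n$. Sum over $I$ and $j$, and average over $H$, the noise and the messages. Some code is at least as good as the average. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{pf:main}

We use the notation of Section~\ref{sched} and assume $c_V\le d$ whenever we estimate a cut. Put $K=|\D|$ and $M=N+1-K$.

\begin{lemma}\label{lem:A}
Every vector of the form \eqref{eq:typeA} is feasible.
\end{lemma}
\begin{proof}
The schedule of Section~\ref{sched} is local and has length $\alpha_V+d$. For $i\ne s$ we have
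\[
0\le\gamma_i-t_i\le c_i,\qquad \alpha_i+t_i\le1.
\]
If $i\ne s$ and $\alpha_i>0$, then $i\in\D$ and $d<1$, so $u_{si}\le c_s\le d-c_i=t_i$. Thus $s$ listens in $J_i$ only while $i$ transmits.

Suppose first that $s\in S$. For $i\in\Omega$ with $\alpha_i>0$, the link $i\to s$ is active in $F_i\cup J_i$ for a time $\alpha_i+u_{si}\le1$. It contributes $(\alpha_i+u_{si})(1-u_{si})\ge\alpha_i$. Summing over $i$ gives $\Val(\Omega)\ge\alpha_\Omega$.

Now let $s\in\Omega$, and fix $j\in S\cap\D$. Put $\Lambda=L+\alpha_{\Omega\setminus\{s\}}$, so that $\alpha_\Omega=\Lambda-d$. For each $i\in\Omega\setminus\{s\}$, assign all the transmit time of $i$ to the link $i\to j$. Its load is $\alpha_i+t_i\le1$.

If $|S|\ge2$, take a permutation $\pi$ of $S$ without fixed points. For $k\in S$, assign to $s\to\pi(k)$ the part of $J_k$ in which $s$ transmits. Also assign $J_s$ to $s\to\pi(j)$. All loads are at most $1$, because $|J_j|+|J_s|=1$. The assigned time is at least
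\[
\Lambda-c_s-\sum_{i\in\Omega\setminus\{s\}}(\gamma_i-t_i)\ge\Lambda-c_\Omega.
\]
By \eqref{eq:load}, $\Val(\Omega)\ge\Lambda-c_\Omega-c_S\ge\Lambda-d$.

If $S=\{j\}$, put $\nu=\sum_{i\ne s,j}(\gamma_i-t_i)$. Node $s$ is the only transmitter for a time $1-t_j+\nu$. Assign $\min\{1,\,1-t_j+\nu\}$ of this time to $s\to j$. The total assigned time is
\[
(\Lambda-1-\nu)+\min\{1,\,1-t_j+\nu\}=\Lambda-\max\{\nu,t_j\}.
\]
Both $\nu$ and $t_j$ are at most $d-c_j$. So \eqref{eq:load} again gives $\Val(\Omega)\ge\Lambda-d$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $K\ge2$. The vector $\alpha^\circ$ that equals $(N-d)/(K-1)$ on $\D$ and $0$ elsewhere is feasible.
\end{lemma}
\begin{proof}
Call the $M$ nodes outside $\D$ relays. We use different schedules for $K=2$ and $K\ge3$.

\medskip\noindent\emph{Two destinations.} Here $M=N-1\ge1$. Put $\omega=(d-\gamma)/M\in[0,1)$. For each relay $k$, take an interval $I_k$ of length $2-\omega$, which is the transmit set of $k$. Take one more interval $I_*$, of length $2-\gamma$. The total length is $2N-d=\alpha^\circ_V+d$.

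Give one end of each interval to each destination. For $j\in\D$, let
\[
\phi_j=\min\{c_j,\,d-\gamma\}/M,\qquad \psi_j=(c_j-d+\gamma)^+,
\]
so that $M\phi_j+\psi_j=c_j$. Starting from its own end, $j$ transmits for a time $1-\phi_j$ in each $I_k$, and for a time $1-\psi_j$ in $I_*$.

Only cuts with $\D=\{i,j\}$, $i\in\Omega$ and $j\in S$ need to be checked, and they must have value at least $N-d$. Node $j$ listens, at the end belonging to $i$, for a time $q=1-\omega+\phi_j\le1$ in each $I_k$ and for a time $q_*=1-\gamma+\psi_j\le1$ in $I_*$. In total it listens for
\begin{align}
Mq+q_*=N-d+c_j.\label{eq:listen}
\end{align}
If all this time can be assigned to links into $j$ with loads at most $1$, then \eqref{eq:load} with $S'=\{j\}$ gives the claim. Let $U=S\setminus\{j\}$ and $m=|U|$.
\begin{enumerate}
\item Suppose $m=0$. Use $k\to j$ in $I_k$, and $i\to j$ in $I_*$. Since $c_i+c_j\le d$, we have $\psi_i+\psi_j\le\gamma$, that is, $q_*\le1-\psi_i$. So $i$ transmits whenever $j$ listens in $I_*$, and all of \eqref{eq:listen} is assigned.

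\item Suppose $m\ge1$ and $q<\min\{1/m,\,1-\phi_i\}$. Then $q<1$, so $c_j<d-\gamma$. This forces $\gamma=1$ and $q_*=0$. In $I_k$, use $k\to j$ if $k\in\Omega$, and $i\to j$ if $k\in U$. The latter link has load $mq\le1$. Again all of \eqref{eq:listen} is assigned.

\item In the remaining case we use the relays in $U$ as receivers too. For each relay $k\in\Omega$, assign one time unit of $I_k$ to a link from $k$ into $U$. For $k\in U$, assign the first $\min\{1/m,\,1-\phi_i\}$ of $I_k$, measured from the end of $i$, to $i\to j$. The rest of the transmit time of $i$ in $I_k$ has length at most $1-1/m$. It is empty if $m=1$. If $m\ge2$, assign it to $i\to\pi(k)$, where $\pi$ permutes $U$ without fixed points. Finally, divide the transmit time of $i$ in $I_*$ equally among the $m$ links from $i$ into $U$.

All loads are at most $1$. The assigned time is $N-m\phi_i-\psi_i\ge N-c_i$. Hence $\Val(\Omega)\ge N-c_i-c_S\ge N-d$.
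\end{enumerate}

\noindent\emph{At least three destinations.} Stretch time by $K-1$. We need a schedule of length $K(N-d)+(K-1)d$ with $\Val(\Omega)\ge a(N-d)$, where $a=|\Omega\cap\D|$. We may assume $a\geq 1$.

Put $\delta=d/N<1$ and $\xi_i=c_i/d$, so that $\xi_V\le1$. The schedule consists of $N$ blocks. Each relay owns one block, which is its transmit set. The other $K-1$ blocks have no owner. Every block consists of an interval $F_i$ of length $1-\delta$ for each destination $i$, and an interval $Z_{ik}$ of length $2\delta/K$ for each unordered pair of destinations. This gives the required total length. One end of $Z_{ik}$ belongs to $i$ and the other to $k$. In every block, destination $i$ transmits in $F_i$ and in the fraction $1-\xi_i$ of each $Z_{ik}$ at its own end.

Fix a cut, and let $j$ be a destination in $S$ with the largest $\xi_j$. For $i\in\Omega\cap\D$ and $0\le\xi\le\xi_S$, define a subset $X_i(\xi)$ of each block. It consists of $F_i$, the fraction $\xi$ of $Z_{ij}$, and the fraction $\xi/2$ of every other $Z_{ik}$, always taken at the end belonging to $i$. Its length is
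\[
1-\delta+\frac{2\delta}{K}\,\xi\Big(1+\frac{K-2}{2}\Big)=1-\delta+\delta\xi\le1.
\]
These sets are disjoint for different $i$. Node $i$ transmits on $X_i(\xi_S)$, because $\xi_S\le1-\xi_i$. Node $j$ listens on $X_i(\xi_j)$. Let $q$ and $q'$ be the lengths, per block, of $X_i(\xi_j)$ and $X_i(\xi_S)$. Then
\[
Nq=N-d+c_j,\qquad Nq'=N-d+c_S.
\]

In a block owned by a relay in $\Omega$, we use links from that relay. At most $aq'\le a$ time units are assigned in the block, so these links have load at most $a$. We call the other blocks \emph{open}. There are $|S|+a-1$ of them, and in them we use links from $i$ on $X_i$. It remains to choose the receivers.
\begin{enumerate}
\item Suppose $(|S|+a-1)q\le a$, which holds in particular if $S=\{j\}$. Use the receiver $j$ on all the sets $X_i(\xi_j)$. All loads are at most $a$, so $\Val(\Omega)\ge aNq-ac_j=a(N-d)$.

\item Suppose $|S|\ge3$, or $S$ consists of two destinations. We assign all of the sets $X_i(\xi_S)$. At any time in such a set, at most one destination of $S$ and at most one relay transmit. So some node of $S$ listens, which takes care of the blocks that are not open.

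Fix $i\in\Omega\cap\D$ and consider $X_i(\xi_S)$ in the open blocks. By the max-flow min-cut theorem, this time can be divided among listening nodes of $S$, with at most $a$ going to each, under the following condition. For every $P\subseteq S$, the part during which all nodes of $P$ transmit must have length at most $a(|S|-|P|)$.

For $P=\emptyset$, the length is at most $|S|+a-1\le a|S|$. If $P$ contains two relays or two destinations, the length is $0$. If $P$ is any other set containing a relay, the length is at most $1$, while $|P|\le2<|S|$.

This leaves $P=\{k\}$ with $k\in\D$. It suffices to show that $k$ transmits on at most $1-1/|S|$ time units of $X_i(\xi_S)$ per block. This time lies in $Z_{ik}$, which has length at most $2/3$. That is enough if $|S|\ge3$. If $|S|=2$, the time is at most half of $Z_{ik}$. Indeed, its fraction is at most $\xi_S/2$ if $k\ne j$, and is $\xi_S-\xi_j\le1/2$ if $k=j$, by the choice of $j$.

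So all loads are at most $a$, and $\Val(\Omega)\ge aNq'-ac_S=a(N-d)$.

\item In the remaining case, $S=\{j,k\}$ with $k$ a relay, $a=K-1\ge2$, and $(a+1)q>a$. The open blocks are the block of $k$ and the $a$ blocks without an owner.

For each $i\in\Omega\cap\D$, assign to $i\to j$ the set $X_i(\xi_j)$ in the block of $k$, together with $a-q$ time units of $X_i(\xi_j)$ in the blocks without an owner. This is possible because $a-q<aq$. Assign the rest of $X_i(\xi_S)$ in the latter blocks to $i\to k$. Its load is $aq'-(a-q)\le1$.

In the block of a relay in $\Omega$, use the receiver $j$ on the sets $X_i(\xi_j)$, and the receiver $k$ on the rest of the sets $X_i(\xi_S)$. The link into $k$ has load $a(q'-q)<1$.

Links into $j$ now have load at most $a$, and links into $k$ have load at most $1$. Since $q'-q=c_k/N$,
\[
\Val(\Omega)\ge a\Big(Nq+\frac{N-1}{N}c_k\Big)-ac_j-c_k\ge a(N-d).\qedhere
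\]
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:C}
The vector $\alpha=\mathbf r/\lambda$ is feasible.
\end{lemma}
\begin{proof}
Scaling and concatenating local schedules gives a local schedule, and lengths and cut values combine linearly. So the feasible vectors form a convex set.

Put $g_i=\min\{1-\alpha_i,\gamma_i\}$ and $g^*=\max_{j\in\D}g_j$. Then $\lambda(g_i+\alpha_i)$ equals $\min\{\lambda,r_i+\eps\}$ for $i\in\D$, and equals $\lambda$ otherwise. For $j\in\D$ it follows that
\[
\sum_{i\ne j}\lambda(g_i+\alpha_i)=\min_{A\subseteq\D\setminus\{j\}}\Big[(N-|A|)\lambda+\sum_{i\in A}(r_i+\eps)\Big]\ge1-r_j.
\]
For $|A|<N$ the inequality is \eqref{eq:lambda}, and for $|A|=N$ it says $N\eps\ge\eps$. Equality holds for a maximizing $j$ in \eqref{eq:lambda}. Thus $g_V-g_j\ge d$ for all $j\in\D$, with equality for some $j$. In other words,
\begin{align}
g_V=d+g^*.\label{eq:g}
\end{align}

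\emph{Case $g^*=\gamma$.} In this case we use only \eqref{eq:g} and $\alpha\ge0$. Put $\beta_i=\min\{\alpha_i,1-\gamma_i\}$ and $f_i=\alpha_i-\beta_i=\gamma_i-g_i\ge0$. By \eqref{eq:g},
\[
f_V=\gamma_V-\gamma-d\ge N\gamma-d>0.
\]
For each $s$ with $f_s>0$, let $\alpha^{(s)}$ be $\beta$ with $f_V$ added to coordinate $s$. Then $\beta_s=1-\gamma_s$, so this coordinate equals $L-d$. Also $\D\ne\{s\}$, since a destination attaining $g^*$ has $f_j=0$. Hence $\alpha^{(s)}$ has the form \eqref{eq:typeA}. By Lemma~\ref{lem:A}, the convex combination $\alpha=\sum_s(f_s/f_V)\alpha^{(s)}$ is feasible.

\emph{Case $g^*<\gamma$.} Now $g_i=1-\alpha_i$ for all $i$. Also $K\ge2$, because a sole destination has rate $0$. The vector $g^\circ=1-\alpha^\circ$ equals $\theta=(d-M)/(K-1)$ on $\D$ and $1$ elsewhere, and $g^\circ_V=d+\theta$. From $d+g^*=g_V\le Kg^*+M$ we get $\theta\le g^*$. If equality holds, then $\alpha=\alpha^\circ$ and Lemma~\ref{lem:B} applies.

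Otherwise write $g^*=p\gamma+(1-p)\theta$ with $0<p<1$, and put $g'=(g-(1-p)g^\circ)/p$. Then
\[
g'_i\le\gamma_i\ \text{ for all }i,\qquad \max_{j\in\D}g'_j=\gamma,\qquad g'_V=d+\gamma.
\]
So $\alpha'=1-g'$ is nonnegative and falls under the first case. By Lemma~\ref{lem:B}, $\alpha=p\alpha'+(1-p)\alpha^\circ$ is feasible.
\end{proof}

We can now finish the proof of the theorem. Shrinking time by the factor $\lambda$ in Lemma~\ref{lem:C} gives a local schedule of length $1$ under which $\Val(\Omega)\ge r_\Omega$ on all cuts whenever $c_V\le d^*(\mathbf r,\D)$. Apply this to $\mathbf r/(1-\eta)$, for small $\eta$. By Theorem~\ref{th:code} and \eqref{eq:tail}, there are codes of a fixed length with multiplexing gains $\mathbf r$ and overall diversity gain at least $d^*(\mathbf r/(1-\eta),\D)$.

This tends to $d^*(\mathbf r,\D)$ as $\eta\to0$. Letting $\eta$ decrease sufficiently slowly with $\rho$ attains the limit. Theorem~\ref{th:upper} shows that the limit is optimal. \qed

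\subsection{Proof of Theorem~\ref{th:qos}}\label{pf:qos}

Destinations $1,\dots,k$ all have diversity gain at least $d_k$. So Theorem~\ref{th:cb} gives $d_k\le\Delta_k(r)$.

For sufficiency, we achieve $(\Delta_1(r),\dots,\Delta_N(r))$. If $r\le1-1/N$, all entries are equal and Theorem~\ref{th:cb} applies. Let $r>1-1/N$, let $\eta$ be small, and put $r'=r/(1-\eta)^2$. Links into the source cross no cut that has positive rate, so we may set $u_{0i}=0$.

Destination $j$ computes $\hat c_j=\eta\lceil c_j/\eta\rceil$, which takes a bounded number of values. In a symbol interval of its own, it sends this value using equally spaced points of $[0,\sqrt\rho]$. Note that $\Delta_1(r')<1$. If $c_V\le\Delta_1(r')$, the received points at every other destination are at least a constant times $\rho^{(1-\Delta_1(r'))/2}$ apart. All beacons are then read correctly, except with a probability that decays faster than any power of $\rho$.

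The destinations take the largest $k$ with $\sum_i\hat c_i\le\Delta_k(r')$, or $k=1$ if there is none. They use the schedule of Theorem~\ref{th:cb} for rate $r'$ and $\D=\{1,\dots,k\}$. The source transmits throughout in each of these schedules, so it need not know $k$. With correct beacons, this rule defines a single schedule depending on $H$. Theorem~\ref{th:code} does not require locality, and we apply it to this schedule with all $N$ destinations.

If $c_V\le\Delta_j(r')-N\eta$, then $k\ge j$ and $c_V\le\Delta_k(r')$, so $H\in G_j$. By \eqref{eq:tail}, destination $j$ has diversity gain at least $\Delta_j(r')-N\eta$. For large $n$, the $N$ beacons reduce the rate by a factor no worse than $1-\eta$, so the multiplexing gain is at least $r$. Let $\eta\to0$ as before. \qed

\subsection{Proof of Theorem~\ref{th:static}}\label{pf:static}

Direct transmission achieves $1-r$. For the other value, use $N+1$ equal slots, numbered $0,\dots,N$. The source transmits in all of them, and destination $j$ transmits in slot $j$.

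Consider a cut with $0\in\Omega$ and $j\in S$. For each destination $i\in\Omega$, assign slot $i$ to $i\to j$. If $S=\{j\}$, assign slot $0$ to $0\to j$. Otherwise assign each slot $k\in S$ to $0\to\pi(k)$, where $\pi$ permutes $S$ without fixed points. In both cases $N$ slots go to distinct links, so $\Val(\Omega)\ge(N-c_S)/(N+1)$. This is at least $r$ whenever $c_V\le N-(N+1)r$. Theorem~\ref{th:code} and \eqref{eq:tail} now give achievability, as in Section~\ref{pf:main}.

For the upper bound, note that the transmit fractions $\tau_1,\dots,\tau_N$ do not depend on $H$. Pass to a sequence of values of $\rho$ along which they converge. Let $j$ have the largest limit $\tau$.

For $0\le w\le v\le1$, consider the event that all gains have modulus at most $1$, that $|h_{j0}|^2\le\rho^{-v}$, and that $|h_{ji}|^2\le\rho^{-w}$ for $i\ne0,j$. Applying \eqref{eq:cutset} with $S=\{j\}$ on this event shows that the overall diversity gain $d$ satisfies
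\[
d\le v+(N-1)w\qquad\text{whenever}\qquad(1-\tau)(1-v)+(N-1)\tau(v-w)<r.
\]
If $\tau>1-r$, taking $v=w=0$ gives $d=0$. Otherwise there are three cases.
\begin{enumerate}
\item If $\tau\ge1/(N+1)$, let $v=w$ decrease to $1-r/(1-\tau)$. Then $d\le N-Nr/(1-\tau)\le N-(N+1)r$.

\item If $\tau<1/(N+1)$ and $r\le(N-1)\tau$, take $v=1$ and let $w$ decrease to $1-r/((N-1)\tau)$. Then $d\le N-r/\tau\le N-(N+1)r$.

\item If $\tau<1/(N+1)$ and $r>(N-1)\tau$, take $w=0$ and let $v$ decrease to $(1-r-\tau)/(1-N\tau)$, which is less than $1$. This ratio bounds $d$. It is monotone in $\tau$ on $[0,1/(N+1)]$, and its values at the two ends are $1-r$ and $N-(N+1)r$. \qed
\end{enumerate}

\end{document}
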